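# Conserved Currents of All Spins in Toda Field Theories associated with Indefinite Kac-Moody Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local conserved currents and charges of every spin in the Toda field theory of any indecomposable generalized Cartan matrix of indefinite type. If the matrix is symmetrizable and invertible, the chiral currents are the differential polynomials in the energy-momentum tensor, and every local charge is the integral of such a polynomial. The same holds in the quantum theory at every real coupling, so the W algebra is the Virasoro algebra. If the matrix is not symmetrizable, there is no non-trivial current or charge. We also treat singular matrices, and we classify the higher symmetries for invertible ones. This proves, in the sense of local conservation laws and symmetries, the conjecture of Gebert, Inami and Mizoguchi that all hyperbolic Toda field theories are non-integrable.

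## 1. Introduction

An $N\times N$ generalized Cartan matrix $K$ defines a Toda field theory (TFT) through the equations

$$\partial_+\partial_-\varphi_i=\exp\Big(\sum_{j=1}^N K_{ij}\varphi_j\Big),\qquad i=1,\dots,N. \tag{1}$$

The theory is integrable when $K$ is of finite or affine type [1, 2, 3]. In the first case its chiral currents form a W algebra with $N$ generators. In the second it has an infinite sequence of local conserved charges. Every other indecomposable $K$ is of *indefinite* type [4]. This class contains the hyperbolic matrices, such as $E_{10}$, and the Lorentzian ones, such as $E_{11}$.

Gebert, Inami and Mizoguchi [5] asked whether hyperbolic TFTs lead to new W algebras. They showed that the strictly hyperbolic theories have a single Painlevé resonance, at $n=2$. They also found by direct calculation that there are no new currents of spin 3 or 4. On this evidence they conjectured that every hyperbolic TFT is non-integrable.

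The Painlevé analysis has since been related to the principal $so(1,2)$ subalgebra [6] and extended to Lorentzian TFTs [7]. Related results for mechanical Toda chains are in [8, 9]. A failed Painlevé test, however, does not exclude conserved currents. The closest rigorous result that we know is the theorem of Shabat and Yamilov [10]: a complete set of $N$ independent chiral currents exists only in finite type. This leaves room for up to $N-1$ of them. It also says nothing about charges with non-chiral densities, and these are the ones that matter in affine type. Indeed, conformal affine TFTs are integrable although their chiral algebra has only two generators [11].

Here we compute both the currents and the charges, for all spins and all indefinite $K$, classically and for all quantum couplings outside a countable set (Theorem 1). Nothing exists beyond what is built from the energy-momentum tensor. For invertible $K$ we also show that all higher symmetries are conformal transformations with field-dependent parameters (Theorem 2).

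The method is to study the term of a current that contains the most fields. Feigin and Frenkel [3] observed that screening operators play the role of simple reflections, and on this term they do impose Weyl invariance. The invariant polynomials of an indefinite Weyl group are known [12, 13], as is its Zariski closure [14]. Invariance is not enough for our purpose, because every scalar product of derivatives of the field is invariant. We use a further condition, divisibility by the real roots, and show that an infinite Weyl group makes it rigid.

The paper is organized as follows. In sect.2 we review screening operators. In sect.3 we determine the possible leading terms. In sect.4 we classify currents, charges and symmetries, and compare the result with the Painlevé test. Sect.5 contains a summary and open problems. Appendices A and B contain the proofs of Proposition 1 and Lemma 2.

## 2. Review of conserved currents and screening operators

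Let $K$ be indecomposable. Put $V=\mathbb C^N/\ker K$, let $h_j\in V$ be the image of the $j$-th basis vector, and define $\alpha_i\in V^*$ by $\alpha_i(h_j)=K_{ij}$. The $h_i$ span $V$. The $\alpha_i$ are distinct and span $V^*$. With $\varphi=\sum_j\varphi_jh_j$, eq.(1) becomes

$$\partial_+\partial_-\varphi=\sum_i h_i\,e^{\alpha_i(\varphi)}. \tag{2}$$

For singular $K$ we have thus discarded the fields that do not enter the exponentials, as is usual in affine Toda theory.

The Weyl group $W$ is generated by the reflections $s_iv=v-\alpha_i(v)h_i$. The matrix $K$ is *symmetrizable* if $d_iK_{ij}=d_jK_{ji}$ for some positive rationals $d_i$. In that case $(h_i,v)=d_i\alpha_i(v)$ defines a non-degenerate invariant symmetric form on $V$, and hence on $V^*$.

Write $\partial=\partial_+$, $u=\partial\varphi$ and $u_k=\partial^ku$. Let $\mathcal P$ be the ring of polynomials in the components of all the $u_k$. The group $W$ acts on all $u_k$ simultaneously. We use the following terms.

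- The *spin* of $u_k$ is $k+1$.
- The *degree* of a monomial is its number of factors. The *leading term* of a polynomial is its component of highest degree.
- The *order* of a polynomial is the largest $k$ such that $u_k$ occurs in it.

We write $\equiv$ for equality modulo $\partial\mathcal P$. A polynomial without constant term is a total derivative if and only if its variational derivative $\delta/\delta u$ vanishes.

On solutions of (2), every $P\in\mathcal P$ satisfies $\partial_-P=\sum_iQ_iP$ with $Q_i=e^{\alpha_i(\varphi)}X_i$. Here $X_i$ is the derivation of $\mathcal P$ defined by

$$X_iu=h_i,\qquad X_i\partial=(\partial+\alpha_i(u))X_i. \tag{3}$$

For symmetrizable $K$ there is also a quantum theory. One identifies $\mathcal P$, by normal ordering, with the vacuum module of free bosons obeying

$$\lambda(\varphi(z))\,\mu(\varphi(w))\sim-\hbar\,(\lambda,\mu)\log(z-w),\qquad\lambda,\mu\in V^*,$$

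and $Q_i$ is the screening operator $\oint :\!e^{\alpha_i(\varphi)}\!:$. The parameter $\hbar$ is the square of the Toda coupling, so real coupling means $\hbar>0$. Products in $\mathcal P$ are then normal ordered products. By Wick's theorem they differ from ordinary products by terms whose degree is lower by at least two.

We treat the two theories together, with $\hbar=0$ denoting the classical one. In the quantum theory we assume that

$$\hbar\in\mathbb C\setminus\mathbb Q_{\le0}.$$

In both theories $Q_i:\mathcal P\to e^{\alpha_i(\varphi)}\mathcal P$ commutes with $\partial$, and its kernel is a subalgebra. Following [3], define

$$\mathcal W=\bigcap_i\ker Q_i,\qquad \mathcal I=\{P\in\mathcal P:\ Q_iP\in\partial(e^{\alpha_i(\varphi)}\mathcal P)\text{ for all }i\}. \tag{4}$$

Thus $\mathcal W$ is the algebra of chiral currents, $\partial_-P=0$. The space $\mathcal I$ consists of the densities of local charges, $\partial_-P=\partial_+R$ with $R\in\sum_ie^{\alpha_i(\varphi)}\mathcal P$.

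A single screening operator reduces to Liouville theory. Put $\kappa_i=1+\hbar/d_i$, with $\kappa_i=1$ classically. For fixed $i$, let $\lambda_a$ be a basis of the linear forms vanishing on $h_i$, and set

$$T_i=\alpha_i(u)^2-2\kappa_i\,\alpha_i(\partial u),\qquad y_a=\lambda_a(u).$$

Let $\mathcal K_i$ be the span of the ordered monomials in the $\partial^kT_i$ and $\partial^ky_a$.

Let $\mathcal S_i$ be the ordinary polynomial ring generated by the derivatives of $z=\alpha_i(u)^2$ and of the $y_a$. These generators are algebraically independent, since $\partial^kz=2\alpha_i(u)\alpha_i(u_k)+(\text{lower order})$ for $k\ge1$. Hence

$$\text{the leading terms of elements of }\mathcal K_i\text{ are exactly the homogeneous elements of }\mathcal S_i. \tag{5}$$

The next lemma is standard (see [3] for classical and generic coupling). We include the proof because we need the precise range of $\hbar$.

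**Lemma 1.** *The map $Q_i$ is surjective and its kernel is $\mathcal K_i$. Consequently*

$$\mathcal W=\bigcap_i\mathcal K_i,\qquad\mathcal I=\bigcap_i(\mathcal K_i+\partial\mathcal P). \tag{6}$$

*Proof.* Classically, $\mathcal P$ is freely generated by $\alpha_i(u)$, the $\partial^kT_i$ and the $\partial^ky_a$. By (3), $X_i$ sends $\alpha_i(u)$ to 2 and kills the other generators. This gives the first claim.

In the quantum case the bosons $y_a$ decouple, so it suffices to consider the boson $\alpha_i(u)$. Put $t=\hbar/d_i$. The field $-T_i/4t$ generates a Virasoro algebra with $c=13+6(t+t^{-1})$. The exponential is primary of weight 1, so $Q_i$ is a map of Virasoro modules.

By the Kac determinant formula [15], the Verma module of weight $h$ is reducible only if $4th=(1+t)^2-(kt+l)^2$ for some integers $k,l\ge1$. For $h=1$ this says $kt+l=\pm(1-t)$, which forces $t\in\mathbb Q_{\le0}$. So the Verma module of weight 1 is irreducible. It has the same character as the target Fock module, and the two are therefore isomorphic.

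Since $Q_i\alpha_i(u)\ne0$, the map $Q_i$ is onto. Its kernel then has character $(1-\xi)\prod_{n\ge1}(1-\xi^n)^{-1}$. The ordered monomials in the $\partial^kT_i$ lie in the kernel, are linearly independent, and have this same character. So they span the kernel.

Finally, suppose $Q_iP=\partial R$. Write $R=Q_iP'$. Then $P-\partial P'\in\mathcal K_i$, which gives (6). q.e.d.

## 3. Leading terms for indefinite TFTs

### 3.1 Indefinite Kac-Moody algebras

From now on $K$ is of indefinite type. We use the following facts [4, Theorem 4.3 and its corollary], where inequalities between vectors hold componentwise. An indecomposable $K$ is indefinite if and only if $Kv<0$ for some $v>0$. In that case $v\ge0$ and $Kv\ge0$ imply $v=0$.

The $W$-modules $V$ and $V^*$ are irreducible. Indeed, some $\alpha_i$ is non-zero on a given non-zero submodule of $V$, so the submodule contains $h_i$. It then contains every $h_j$, because the Dynkin diagram is connected.

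Indefiniteness enters the classification through the following statement.

**Proposition 1.** *Let $U=V^*$ and $e_i=\alpha_i$, or let $U=V$ and $e_i=h_i$. Let $\chi:U\to\mathcal P$ be a non-zero $W$-equivariant linear map such that $\alpha_i(u)$ divides $\chi(e_i)$ for every $i$.*

*(a) If $U=V^*$, then $\chi(\lambda)=G\,\lambda(u)$ for some $G\in\mathcal P$.*

*(b) If $U=V$, then $K$ is symmetrizable and $\chi(v)=G\,(v,u)$ for some $G\in\mathcal P$.*

The proof is in Appendix A, where we also see that $\dim V\ge2$. In finite type the statement fails, and the gradients of the higher invariants of $W$ are counterexamples.

### 3.2 The possible leading terms

In this subsection all products are ordinary products. If $K$ is symmetrizable, put $q=\frac12(u,u)$ and $\mathcal S=\mathbb C[q,\partial q,\partial^2q,\dots]$. Otherwise put $\mathcal S=\mathbb C$. We have

$$q=\tfrac{d_i}{4}\,\alpha_i(u)^2+(\text{a quadratic form in the }y_a), \tag{7}$$

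so $\mathcal S\subset\mathcal S_i$ for every $i$. Every element of $\mathcal S_i$ is invariant under $s_i$.

**Proposition 2.**

*(a) $\mathcal S_i\cap\partial\mathcal P=\partial\mathcal S_i$.*

*(b) $\bigcap_i\mathcal S_i=\mathcal S$.*

*(c) $\bigcap_i(\mathcal S_i+\partial\mathcal P)=\mathcal S+\partial\mathcal P$.*

*Proof.* All these spaces are graded by degree, so we consider a homogeneous $F$ of degree $m>0$.

(a) For $F\in\mathcal S_i$ the chain rule gives

$$\frac{\delta F}{\delta u}=2\alpha_i(u)\,\frac{\delta F}{\delta z}\,\alpha_i+\sum_a\frac{\delta F}{\delta y_a}\,\lambda_a. \tag{8}$$

If $F$ is a total derivative, the left side vanishes. Then $\delta F/\delta z$ and all $\delta F/\delta y_a$ vanish, so $F\in\partial\mathcal S_i$.

(b) We use induction on $m$, and for fixed $m$ on the order $n$ of $F\in\bigcap_i\mathcal S_i$. Let $\chi(v)$ be the derivative of $F$ with respect to $u_n$ in the direction $v$. The map $\chi$ is non-zero, and it is equivariant because $F$ is $W$-invariant.

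As an element of $\mathcal S_i$, the polynomial $F$ involves only generators of order at most $n$. Therefore

$$\chi(h_i)=4\alpha_i(u)\,\frac{\partial F}{\partial(\partial^nz)}\in\alpha_i(u)\,\mathcal S_i .$$

By Proposition 1(b), $K$ is symmetrizable and $\chi(v)=G\,(v,u)$. Taking $v=h_i$ shows that $G\in\mathcal S_i$ for every $i$.

Now $G$ has degree $m-2$ and order at most $n$. By induction it is a polynomial in $q,\dots,\partial^nq$. Let $\tilde F\in\mathcal S$ be a homogeneous primitive of $G$ with respect to $\partial^nq$. The derivative of $\partial^nq$ with respect to $u_n$ in the direction $v$ is $(v,u)$. Hence $F-\tilde F$ does not contain $u_n$. It is zero if $n=0$, and lies in $\mathcal S$ by induction otherwise.

(c) Suppose $F\not\equiv0$ and $F\equiv F_i\in\mathcal S_i$ for each $i$. Then $\chi=\delta F/\delta u$ is a non-zero equivariant map $V\to\mathcal P$, and (8) gives $\chi(h_i)\in\alpha_i(u)\mathcal S_i$. As before, $K$ is symmetrizable and $\chi(v)=G\,(v,u)$ with $G\in\bigcap_i\mathcal S_i=\mathcal S$. Euler's identity and integration by parts give $mF\equiv\chi(u)=2qG\in\mathcal S$. q.e.d.

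## 4. Conserved currents in indefinite TFTs

### 4.1 Currents and charges of all spins

A *Weyl vector* is a $\rho\in V$ with $\alpha_i(\rho)=\kappa_i$ for all $i$. It exists whenever $K$ is invertible. If $K$ is symmetrizable and $\rho$ exists, the energy-momentum tensor is

$$T=\tfrac12(u,u)-(\rho,\partial u). \tag{9}$$

**Theorem 1.** *Let $K$ be an indecomposable generalized Cartan matrix of indefinite type. Consider the classical theory or, for symmetrizable $K$, the quantum theory with $\hbar\notin\mathbb Q_{\le0}$.*

*(i) If $K$ is symmetrizable and a Weyl vector exists, then the ordered monomials in $T,\partial T,\partial^2T,\dots$ form a basis of $\mathcal W$, and $\mathcal I=\mathcal W+\partial\mathcal P$.*

*(ii) If $K$ is symmetrizable and no Weyl vector exists, then $\mathcal W=\mathbb C$ and $\mathcal I=\mathbb C+\mathbb Cq+\partial\mathcal P$. The only charge is the light-cone momentum $\int q\,dx^+$.*

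*(iii) If $K$ is not symmetrizable, then $\mathcal W=\mathbb C$ and $\mathcal I=\mathbb C+\partial\mathcal P$.*

*Proof.* Write $P_m$ for the component of $P$ of degree $m$. We first claim that

$$P\in\mathcal K_i+\partial\mathcal P\ \text{ and }\ P_k\equiv0\text{ for all }k>m\quad\Longrightarrow\quad P_m\in\mathcal S_i+\partial\mathcal P. \tag{10}$$

Choose $P'\in\mathcal K_i$ of least degree with $P'\equiv P$. Suppose its degree exceeds $m$. By (5) and Proposition 2(a), its leading term lies in $\partial\mathcal S_i$. By (5) again, this term can be removed by subtracting an element of $\partial\mathcal K_i$, which contradicts minimality. Hence $P_m\equiv P'_m\in\mathcal S_i$, as claimed.

Combining (5), (6), (10) and Proposition 2, we obtain two facts:

- The leading term of any element of $\mathcal W$ lies in $\mathcal S$.
- If $P\in\mathcal I$ and $m$ is the largest degree with $P_m\not\equiv0$, then $P_m\equiv F$ for some homogeneous $F\in\mathcal S$.

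In case (iii) we have $\mathcal S=\mathbb C$, and the result follows.

In case (i), eq.(7) and $\alpha_i(\rho)=\kappa_i$ show that $T-\frac{d_i}{4}T_i$ is a polynomial in the $y_a$ and $\partial y_a$. So $T\in\mathcal W$. The leading terms of the ordered monomials in the $\partial^kT$ are the monomials in the $\partial^kq$, which form a basis of $\mathcal S$. We may therefore cancel the leading term of a current, or the component $P_m$ of a density, by a polynomial in the $\partial^kT$. Induction on the degree proves (i).

In case (ii) we need the next-to-leading term as well. By (7),

$$q_i=q-\tfrac12\kappa_i(h_i,\partial u)\in\mathcal K_i .$$

Since $q_i\equiv q$, we have $q\in\mathcal I$. Take $P\in\mathcal I$, with $m>0$ and $F$ as above, and put $G=\delta F/\delta q\in\mathcal S$. Let $F[q_i]\in\mathcal K_i$ be obtained by substituting $q_i$ for $q$ in $F$. Then

$$F[q_i]\equiv F-\tfrac12\kappa_i\,G\,(h_i,\partial u)+(\text{terms of degree}\le m-2).$$

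Apply (10) to $P-F[q_i]$. It shows that $P_{m-1}+\frac12\kappa_iG\,(h_i,\partial u)$ is $s_i$-invariant modulo $\partial\mathcal P$. Equivalently,

$$(1-s_i)P_{m-1}\equiv\kappa_i\,\iota(h_i),\qquad\text{where }\ \iota(v)=-G\,(v,\partial u). \tag{11}$$

The equivariant map $\iota:V\to\mathcal P/\partial\mathcal P$ is either injective or zero. In characteristic zero, tensor products of finite-dimensional semisimple representations of any group are semisimple [16]. So $\mathcal P/\partial\mathcal P$ is a semisimple $W$-module. If $\iota$ were injective, it would have an equivariant left inverse $\pi$. By (11), the vector $\rho=\pi(P_{m-1})$ would satisfy $\alpha_i(\rho)h_i=\kappa_ih_i$ for all $i$. This is excluded in case (ii), so $\iota=0$.

The variational derivative of $G\,(v,\partial u)$ has the form $-(\partial G)(v,\cdot)+H\,(u,\cdot)$ with $H\in\mathcal P$, and it must vanish. Since $\dim V\ge2$, this forces $\partial G=0$. Thus $G$ is constant, $m=2$ and $F\equiv Gq$. After subtracting $Gq$ from $P$, only a constant can remain modulo $\partial\mathcal P$, because $\mathcal S$ has no elements of degree one. This determines $\mathcal I$.

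Finally, suppose $P\in\mathcal W$ is non-constant, with leading term $F\in\mathcal S$. Then $PP\in\mathcal I$ has leading term $F^2$, of degree at least four. But $F^2$ is not a total derivative, since it is not affine in its highest derivative. This contradicts the description of $\mathcal I$. q.e.d.

*Remark 1.* In case (i), the number of independent chiral currents of spin $s$ is the number of partitions of $s$ into parts at least 2. For $s=3,4$ this gives $\partial T$ and $\partial^2T,\ T^2$, in agreement with [5]. In the quantum theory $\mathcal W$ is the universal Virasoro vertex algebra, with $c=\dim V+12(\rho,\rho)/\hbar$.

*Remark 2.* For classical chiral currents the restriction to polynomials can be dropped. Let $F$ be a smooth function of $x^\pm$, $\varphi$ and finitely many derivatives of $\varphi$, with $\partial_-F=0$. Then $F$ is locally a function of $x^+,T,\partial T,\dots$ in case (i), and of $x^+$ alone in the other cases.

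To see this, note that $F$ cannot depend on $\varphi$ or on any $\partial_-^k\varphi$, since the highest of these would produce an uncancelled term in $\partial_-F$. Independence of the exponentials then gives $F=F(x^+,u_0,\dots,u_n)$ and $X_iF=0$.

The $X_i$ lower the spin, so they generate a unipotent algebraic group acting on $(u_0,\dots,u_n)$. By Rosenlicht's theorem [17], the codimension of a generic orbit equals the transcendence degree of the field of rational invariants. For a unipotent group these are quotients of polynomial invariants. By Theorem 1 the polynomial invariants are $\mathbb C[T,\dots,\partial^{n-1}T]$ in case (i), and constants otherwise.

So in case (i), $dF$ is a combination of $dx^+,dT,\dots,d(\partial^{n-1}T)$ at generic points. These differentials are everywhere independent because $\rho\ne0$, so by continuity the same holds at every point. The other cases follow in the same way with $dx^+$ alone.

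### 4.2 Higher symmetries

In this subsection the theory is classical and $K$ is invertible, but not necessarily symmetrizable. Put $\bar u=\partial_-\varphi$ and $\bar u_k=\partial_-^k\bar u$. Let $\mathcal A$ be the ring of polynomials in the $u_k$ and $\bar u_k$ with coefficients smooth in $x^\pm$ and $\varphi$. The total derivatives $\partial_\pm$ act on $\mathcal A$ by means of (2).

Consider the equation

$$\partial_+\partial_-\psi=\sum_ie^{\alpha_i(\varphi)}(1-s_i)\psi,\qquad\psi\in U\otimes\mathcal A, \tag{12}$$

where $s_i$ acts on $U$ only. For $U=V$ this is the linearization of (2), and its solutions are the *symmetries*. For $U=V^*$ it is the adjoint equation.

**Theorem 2.** *Let $K$ be indecomposable, indefinite and invertible. The symmetries are exactly*

$$\psi=(u+\rho\,\partial_+)f+(\bar u+\rho\,\partial_-)\bar f, \tag{13}$$

*where $f\in C^\infty(x^+)\otimes\mathcal W$ and $\bar f$ lies in the corresponding ring of the opposite chirality. If $K$ is symmetrizable, the solutions of the adjoint equation are the $(\psi,\cdot)$ with $\psi$ as in (13). Otherwise the adjoint equation has only the zero solution.*

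The symmetries (13) are known; see [18], where the symmetry algebra of a Toda system is described in terms of its chiral currents. We prove directly that there are no others. The first step is a separation of chiralities, of the kind used by Zhiber and Shabat [19]. Call a function *of type $+$* if it depends only on $x^\pm$ and the $u_k$, and define type $-$ likewise.

**Lemma 2.** *Every solution of (12) is a sum $\psi^++\psi^-$ of functions of types $+$ and $-$, such that*

$$(\partial_++\alpha_i(u))X_i\psi^+=(1-s_i)\psi^+\quad\text{for all }i, \tag{14}$$

*and $\psi^-$ satisfies the mirror equations.*

The proof is in Appendix B.

*Proof of Theorem 2.* With $e_i$ as in Proposition 1, write $(1-s_i)\psi^+=e_i\psi_i$. The operator $\partial_++k\alpha_i(u)$ raises the degree for $k\neq0$, so it is injective. Therefore (14) gives

$$X_i\psi^+=e_ig_i,\qquad\psi_i=(\partial_++\alpha_i(u))g_i$$

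for some $g_i$ of type $+$. The first equation implies $X_i\psi_i=2g_i$. Applying $X_i$ to the second and using (3), we find $(\partial_++2\alpha_i(u))X_ig_i=0$. Hence $X_i$ kills both $g_i$ and $\psi^+-\frac12e_i\psi_i$.

Let $\Psi$ be the leading term of $\psi^+$. By Lemma 1 and (5), at every point $(x^+,x^-)$ we have

$$\Psi=\tfrac12e_i\,\alpha_i(u)\,G_i+\Psi_i^\perp .$$

Here $G_i\in\mathcal S_i$, and $\Psi_i^\perp$ has components in $\mathcal S_i$ and takes values in the hyperplane fixed by $s_i$. So $\Psi$ defines an equivariant map $U^*\to\mathcal P$ with the divisibility property of Proposition 1.

If $U=V^*$ and $K$ is not symmetrizable, Proposition 1(b) gives $\psi^+=0$, and likewise $\psi^-=0$. If $K$ is symmetrizable, the invariant form identifies the two versions of (12). It remains to treat $U=V$.

Proposition 1(a) gives $\Psi=Gu$. Then $G=G_i$ for all $i$, so $G$ takes values in $\mathcal S$. Choose $f\in C^\infty(x^+,x^-)\otimes\mathcal W$ with leading term $G$. By (3), $X_i(u+\rho\partial_+)f=h_if$, so $(u+\rho\partial_+)f$ solves (14). Subtracting it from $\psi^+$ lowers the degree. By induction $\psi^+$ itself has this form, and similarly $\psi^-$.

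The part of (12) without exponentials now reads

$$\partial_+(u+\rho\partial_+)\frac{\partial f}{\partial x^-}+\partial_-(\bar u+\rho\partial_-)\frac{\partial\bar f}{\partial x^+}=0 .$$

The first term has positive degree in the $u_k$ unless $\partial f/\partial x^-=0$, whereas the second contains no $u_k$. So $f$ is independent of $x^-$, and likewise $\bar f$ is independent of $x^+$. The same computation shows that every expression (13) solves (12). q.e.d.

*Remark 3.* A conservation law $\partial_-P=\partial_+R$ with arbitrary $P,R\in\mathcal A$ has a characteristic in $V^*\otimes\mathcal A$, which solves the adjoint equation. The system (2) is analytic and of Kovalevskaya form in $x^++x^-$, so the law is trivial if and only if its characteristic vanishes on solutions [20, Theorem 4.26]. Thus for symmetrizable $K$ every such law is equivalent to the Noether current of a transformation (13). For non-symmetrizable $K$ every such law is trivial. This includes densities that mix the two chiralities or depend explicitly on $x^\pm$.

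### 4.3 Comparison with the Painlevé test

Recall that $K$ is *hyperbolic* if it is indefinite and all its proper connected subdiagrams are of finite or affine type. Let $\rho=K^{-1}(1,\dots,1)^T$ and $D=\mathrm{diag}(\rho_1,\dots,\rho_N)$. By [5], an integer $n$ can be a resonance of the lowest balance only if $n(n-1)$ is an eigenvalue of $2DK$.

For symmetric $K$ the next statement follows from Sylvester's law of inertia (compare [6, 7]). The proof below needs no symmetry.

**Proposition 3.** *A hyperbolic $K$ is invertible, and the only non-negative eigenvalue of $2DK$ is the simple eigenvalue 2. So $n=2$ is the only non-negative resonance.*

*Proof.* Let $v$ be a real vector such that $(Kv)_i<0$ whenever $v_i>0$. We claim that $v>0$ or $v\le0$. On $J=\{i:v_i>0\}$ we have $(K_Jv_J)_i\le(Kv)_i<0$. So each component of $J$ is indefinite, and $J$ is empty or the whole diagram.

Choose $w>0$ with $Kw<0$. If $Kv=0$ for a real $v\ne0$, then some $w+tv$ is non-negative with a zero entry. By the claim it vanishes, which contradicts $K(w+tv)<0$. So $K$ is invertible.

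The claim applied to $-\rho$ gives $\rho<0$ or $\rho\ge0$, and the latter is impossible in indefinite type. In particular $2DK$ is invertible, and its off-diagonal entries are non-negative.

By the claim again, a real eigenvector of $2DK$ with positive eigenvalue is positive up to sign. By the Perron-Frobenius theorem there is only one positive eigenvector up to scale, and its eigenvalue is simple. The vector $-\rho$ is such an eigenvector, with eigenvalue 2. q.e.d.

For symmetrizable hyperbolic $K$, Theorem 1 and Proposition 3 confirm the correspondence between resonances and generating currents proposed in [5]. Without symmetrizability the correspondence fails.

*Example.* The matrix

$$K=\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix}$$

is not symmetrizable, since $K_{12}K_{23}K_{31}\ne K_{21}K_{32}K_{13}$. Its proper subdiagrams are of finite type, so it is strictly hyperbolic. The theory is conformally invariant, and $n=2$ is a root of its resonance equation. Nevertheless it has no energy-momentum tensor and no non-trivial local conservation law.

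## 5. Summary and prospects

We have determined all local currents and charges of the TFTs of indefinite type. Together with the known results for finite and affine type [3], this gives a classical criterion for indecomposable $K$ with $N\ge2$. There is a local charge not built from the energy-momentum tensor if and only if $K$ is of finite or affine type. In particular, neither $E_{10}$ nor $E_{11}$ nor any other indefinite matrix yields a W algebra larger than the Virasoro algebra, either classically or at real coupling. For invertible $K$ there are also no higher symmetries beyond (13).

Some questions remain open. At negative rational $\hbar$ the kernel of a single screening operator can be larger than $\mathcal K_i$, and our argument does not apply. We have not considered non-local charges, or non-chiral densities that are not polynomial in the derivatives. Finally, the absence of conservation laws says little about the behaviour of solutions, and it would be interesting to know whether they are chaotic.

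## Appendix A

We prove Proposition 1. Regard a real root $\gamma=w\alpha_i$ of the Kac-Moody algebra as an element of $V^*$, with coroot $\gamma^\vee=wh_i$ and reflection $s_\gamma=ws_iw^{-1}$. The spans over $\mathbb Q$ of the $h_i$ and of the $\alpha_i$ give rational structures on $V$ and $V^*$. We identify $\lambda\in V^*$ with $\lambda(u)\in\mathcal P$.

**Lemma A1.** *There are a simple root $\alpha$ and a real root $\beta$ such that the integers $b=\beta(\alpha^\vee)$ and $b'=\alpha(\beta^\vee)$ satisfy $|bb'|\ge5$.*

*Proof.* Suppose the real roots had finite image in $V^*$. Then $W$ would act on $V$ through a finite group, and would preserve a positive definite form $\langle\,,\rangle$ on the real span of the $h_i$. Invariance under $s_i$ gives $\langle h_i,v\rangle=\frac12\langle h_i,h_i\rangle\alpha_i(v)$. Take $v=\sum v_ih_i$ with all $v_i>0$ and all $\alpha_i(v)<0$. Then $\langle v,v\rangle<0$, which is absurd.

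So the image is infinite. A linear form is determined by its values on the $h_j$, and for roots these are integers. Hence $|\beta(h_j)|\ge5$ for some real root $\beta$ and some $j$. Put $\alpha=\alpha_j$.

If $b'=0$, then $(s_\alpha s_\beta)^{2n}\beta=\beta-2nb\,\alpha$ is a root for every $n$. This is impossible, because strings in the direction of a real root are finite [4, Proposition 5.1]. q.e.d.

Put $p=bb'$ and $r=s_\alpha s_\beta$. Let $E\subset V^*$ be spanned by $\alpha,\beta$, and let $\Pi\subset V$ be spanned by $\alpha^\vee,\beta^\vee$. The pairing between them has determinant $4-p\ne0$. So both are planes, and $V^*=E\oplus\Pi^\perp$.

The element $r$ is the identity on $\Pi^\perp$. On $E$ it has determinant 1 and trace $p-2$. Since $|p-2|\ge3$, the number $p^2-4p=(p-2)^2-4$ is positive and not a square. The eigenvalues of $r$ on $E$ are therefore real quadratic units other than $\pm1$, and all their non-zero powers are irrational. It follows that

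$$\text{a rational line in }V^*\text{ with finite orbit under }r\text{ lies in }\Pi^\perp. \tag{A.1}$$

*Step 1: the restriction of $\chi$ to a plane.* If $U=V^*$, put $U_0=E$ and let $\ell$ be the identity of $E$. If $U=V$, put $U_0=\Pi$ and define $\ell:\Pi\to E$ by

$$\ell(\alpha^\vee)=b\,\alpha,\qquad\ell(\beta^\vee)=b'\beta .$$

In both cases $\ell$ is a rational isomorphism commuting with $s_\alpha$ and $s_\beta$. In the second case, for $e=x\alpha^\vee+y\beta^\vee$ we have $\ell(e)(e)=2(bx^2+pxy+b'y^2)$. The form in brackets has discriminant $p^2-4p$, so

$$\ell(e)(e)\ne0\quad\text{for every non-zero rational }e\in\Pi. \tag{A.2}$$

For a basis $e,e'$ of $U_0$, put $\Delta=\chi(e)\ell(e')-\chi(e')\ell(e)$. A change of basis multiplies $\Delta$ by a non-zero constant. Take $e=r^ke_j$, where $\alpha=\alpha_j$. By equivariance $r^k\alpha$ divides $\chi(e)$, and it is proportional to $\ell(e)$. So $r^k\alpha$ divides $\Delta$ for every $k$.

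By (A.1) these linear forms are pairwise non-proportional, and hence $\Delta=0$. As $\ell(e)$ and $\ell(e')$ are coprime, we obtain

$$\chi=G\,\ell\quad\text{on }U_0$$

for some $G\in\mathcal P$. The map $\chi$ is injective because $U$ is irreducible, so $G\ne0$. Equivariance gives $rG=G$. Thus $r$ permutes the finitely many linear factors of $G$ up to scale, and (A.1) shows that

$$\text{every rational }\lambda\in V^*\text{ dividing }G\text{ lies in }\Pi^\perp. \tag{A.3}$$

*Step 2: $s_iG=\pm G$ for all $i$.* The hyperplane of $U$ fixed by $s_i$ meets $U_0$ in a non-zero rational vector $e$. Put $\lambda=\ell(e)$. From $\chi(s_ie)=\chi(e)$ we get

$$(s_iG)(s_i\lambda)=G\lambda .$$

It suffices to show that $s_i\lambda$ is proportional to $\lambda$. If $U=V^*$, this holds because $\lambda=e$.

If $U=V$ and it fails, then $s_i\lambda$ divides $G$. By (A.3), $s_i\lambda$ vanishes on $\Pi$. But $(s_i\lambda)(e)=\lambda(e)\ne0$ by (A.2), a contradiction.

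*Step 3: extension to $U$.* By Step 2, the set of $e\in U$ with $\chi(e)\in G\,V^*$ is a submodule. It contains $U_0$, so it equals $U$. Thus $\chi=G\ell$ for an injective linear extension $\ell:U\to V^*$.

Also by Step 2, the rational linear forms dividing $G$ span a submodule of $V^*$. This submodule is proper by (A.3), and hence zero. In particular $\alpha_i$ does not divide $G$. Since $\alpha_i$ divides $\chi(e_i)$, we conclude that $\ell(e_i)=m_i\alpha_i$ with $m_i\ne0$.

The relation $s_i\chi(e_i)=-\chi(e_i)$ now gives $s_iG=G$. So $\ell$ is $W$-equivariant.

If $U=V^*$, the kernel of $\ell-1$ is a submodule containing $E$, and $\ell=1$. This proves (a).

If $U=V$, the relation $\ell(s_ih_k)=s_i\ell(h_k)$ reads $m_iK_{ik}=m_kK_{ki}$. Since the diagram is connected, the $m_i$ are a common multiple of positive rationals $d_i$. So $K$ is symmetrizable and $\ell(v)$ is a constant multiple of $(v,\cdot)$. This proves (b). q.e.d.

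## Appendix B

We prove Lemma 2. Write (12) as $\mathcal L\psi=0$. We use the following observation: if $\partial_-f$ is independent of all $\bar u_k$, then $f$ is of type $+$. Indeed, $f$ cannot depend on any of $\varphi,\bar u_0,\bar u_1,\dots$, since the next variable after the highest one present would appear in $\partial_-f$.

We first show, by descending induction on $k\ge0$, that $\partial\psi/\partial u_k$ is of type $+$. This is trivial for large $k$. If it holds for all larger indices, then $\psi=\psi'+\psi''$, where $\psi'$ is of type $+$ and $\psi''$ contains no $u_j$ with $j>k$.

Now $\mathcal L\psi'$ is independent of all $\bar u_l$. On the other hand, $\mathcal L\psi''$ is affine in $u_{k+1}$, with coefficient $\partial_-(\partial\psi''/\partial u_k)$. This coefficient must therefore be independent of all $\bar u_l$. By the observation, $\partial\psi''/\partial u_k$ is of type $+$, which completes the induction.

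Together with the mirror statement, this gives

$$\psi=\psi^++\psi^-+\psi^0(x^+,x^-,\varphi).$$

The only term of $\mathcal L\psi$ that involves both chiralities is the Hessian of $\psi^0$ with respect to $\varphi$, evaluated on $(u,\bar u)$. It must vanish, so $\psi^0$ is affine in $\varphi$. Absorbing its $\varphi$-independent part into $\psi^+$, we may write $\psi^0=M(x^+,x^-)\varphi$.

As a function of $\varphi$, the expression $\mathcal L\psi$ is now a combination of the linearly independent functions $1$, $\varphi_j$, $e^{\alpha_i(\varphi)}$ and $\varphi_je^{\alpha_i(\varphi)}$. The last of these give $(1-s_i)M=0$ for all $i$. Since $U$ has no invariant vector, $M=0$.

Put $\mathcal E_i=(\partial_++\alpha_i(u))X_i-(1-s_i)$, and let $\bar{\mathcal E}_i$ be its mirror image. The coefficient of $e^{\alpha_i(\varphi)}$ in $\mathcal L\psi=0$ is

$$\mathcal E_i\psi^++\bar{\mathcal E}_i\psi^-=0 .$$

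The two terms are of opposite types, so $c_i=\mathcal E_i\psi^+$ depends on $x^\pm$ only. Applying $1+s_i$ gives

$$(\partial_++\alpha_i(u))(1+s_i)X_i\psi^+=(1+s_i)c_i .$$

The left side has positive degree unless it vanishes. Hence $(1+s_i)c_i=0$, that is, $c_i$ is a multiple of $e_i$.

Since $K$ is invertible, there is a $U$-valued function $a(x^+,x^-)$ with $(1-s_i)a=c_i$ for all $i$. Replacing $\psi^\pm$ by $\psi^\pm\pm a$ gives $\mathcal E_i\psi^+=\bar{\mathcal E}_i\psi^-=0$. q.e.d.
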